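\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Mc{\mathcal{M}}
\def\Rc{\mathcal{R}}
\def\Db{\mathbf{D}}
\def\Eb{\mathbf{E}}
\def\Lb{\mathbf{L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Law}{Law}

\title{A short proof of the verification theorem for controlled superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ocello (2023) derives a verification theorem for controlled superprocesses from an It\^o formula on the space of finite measures. We give a short, self-contained proof of both results. Moving each point $x$ to $n\sin(x/n+\Theta_n)$, with $\Theta_n$ drawn from a Fej\'er kernel, makes the process finite-dimensional. The classical It\^o formula and one passage to the limit then give the general formula. No density theorem, spatial cut-off, martingale measure, Lipschitz condition or uniqueness in law is used. We also construct the optimal process and correct a sign in the original statement.
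\end{abstract}

\noindent\textbf{MSC Classification:} 93E20, 60J68, 49L12, 60H30

\noindent\textbf{Keywords:} superprocesses, It\^o's formula, verification theorem, Fej\'er kernel

\section{Introduction}

A superprocess describes a large population whose members move, reproduce and die. \citet{Ocello} lets a controller act on the motion and on the branching rate. The main theorem of that paper is a verification theorem: a smooth solution of the Hamilton--Jacobi--Bellman (HJB) equation on the space of finite measures equals the value function when the Hamiltonian has a continuous minimizer, and this minimizer is an optimal feedback.

The difficulty lies in It\^o's formula. The process is defined through test functions $F(\langle\varphi,\lambda\rangle)$, whereas a solution of the HJB equation depends on the whole measure $\lambda$. To pass from the former to the latter, \citet{Ocello} stops the total mass away from zero and infinity, cuts off the support, and applies two approximation lemmas of \citet{Martini}, whose method starts from empirical measures. The stopping is removed with a moment bound obtained from a martingale measure representation.

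Other proofs are known. \citet{JT} treat random branching rates with a fixed motion; in the form recorded by \citet{MO}, their formula requires three derivatives in the measure. For controlled superprocesses on the line, \citet{Li} argues through time partitions, a Taylor expansion, localization, and polynomial approximation of the second derivative.

The closest method to ours is to compose the test function with a positive operator of finite rank. \citet{Cox} build such operators from partitions of unity, for processes without spatial motion, and \citet{GZ} adapt their construction to conditional laws. On the torus, \citet{CD} use convolution with the Fej\'er kernel, and \citet{DJP} deduce It\^o formulas from that approximation.

We take the finite-rank strategy and the Fej\'er kernel from these works. Our contribution is to carry the kernel to $\R^d$ by the random map
\[
X_n(x)=n\sin(x/n+\Theta_n).
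\]
The substitution is the one that classically links the trigonometric and algebraic Weierstrass theorems; we have not seen it used for the present purpose. The laws of the variables $X_n(x)$, $x\in\R^d$, span a finite-dimensional space, and $X_n$ tends to the identity together with its first two derivatives. A single explicit map therefore does the truncation, the discretization and the smoothing, and the convergence of the derivatives follows from the chain rule.

The other ingredients are standard, and we include their proofs so that no result of \citet{Ocello} or \citet{Martini} is assumed. They are the usual verification argument \citep[see, e.g.,][]{YZ} and a construction of the optimal process from branching particles, in the manner of \citet{Roelly} and \citet{Perkins}.

Sections \ref{S:setup} and \ref{S:super} describe the model and the processes. Section \ref{S:ito} states It\^o's formula, and Section \ref{S:control} the verification theorem. The proofs are in Appendix \ref{S:proofs}, the new argument being in \ref{A:ito}.

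\section{Model setup}\label{S:setup}

Let $\Mc$ be the Polish space of finite positive Borel measures on $\R^d$, with the topology of convergence against bounded continuous functions. We write $\langle\varphi,\lambda\rangle=\int\varphi\,d\lambda$. The space $C^2_b$ consists of the $C^2$ functions that are bounded along with their first two derivatives. The constant $C$ may change from line to line.

\paragraph{State space}
Fix $T>0$. Let $\Db$ be the Skorokhod space of c\`adl\`ag paths from $[0,T]$ to $\Mc$, and $\mu$ its coordinate process. Martingales refer to the filtration of $\mu$, which is augmented in the usual way when stochastic calculus is applied. Actions lie in a nonempty compact set $A\subset\R^m$. A control is a map $(s,\omega,x)\mapsto\alpha_s(x)\in A$ that is measurable for the product of the predictable $\sigma$-field and the Borel $\sigma$-field of $\R^d$. The set of controls is $\Ac$.

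\paragraph{Model parameters}
The coefficients
\[
(b,\sigma,\gamma):\R^d\times\Mc\times A\to\R^d\times\R^{d\times d'}\times\R_+
\]
are bounded and continuous. For $\varphi\in C^2_b(\R^d)$, put
\[
L\varphi(x,\lambda,a)=b(x,\lambda,a)^\top D\varphi(x)+\tfrac12\Tr\big(\sigma\sigma^\top(x,\lambda,a)D^2\varphi(x)\big).
\]
Once a control is fixed, we abbreviate
\[
L_r\varphi(x)=L\varphi(x,\mu_r,\alpha_r(x)),\qquad \gamma_r(x)=\gamma(x,\mu_r,\alpha_r(x)).
\]

\section{The controlled superprocesses}\label{S:super}

The following is the definition of \citet{Ocello}.

\begin{Definition}\label{D:super}
Let $(t,\lambda)\in[0,T]\times\Mc$. The set $\Rc_{(t,\lambda)}$ of \emph{controlled superprocesses} consists of the pairs $(\P,\alpha)$, with $\P$ a law on $\Db$ and $\alpha\in\Ac$, such that $\P(\mu_t=\lambda)=1$ and, for all $F\in C^2_b(\R)$ and $\varphi\in C^2_b(\R^d)$, writing $Y_s=\langle\varphi,\mu_s\rangle$, the process
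\[
F(Y_s)-\int_t^s\big\langle F'(Y_r)L_r\varphi+\tfrac12F''(Y_r)\gamma_r\varphi^2,\mu_r\big\rangle\,dr,\qquad s\in[t,T],
\]
is a martingale with quadratic variation $\int_t^sF'(Y_r)^2\langle\gamma_r\varphi^2,\mu_r\rangle\,dr$.
\end{Definition}

We use it in its linear form. Set
\[
N^\varphi_s=\langle\varphi,\mu_s\rangle-\langle\varphi,\mu_t\rangle-\int_t^s\langle L_r\varphi,\mu_r\rangle\,dr,
\qquad
B^\varphi_s=\int_t^s\langle\gamma_r\varphi^2,\mu_r\rangle\,dr.
\]

\begin{Lemma}\label{L:linear}
Suppose that $\P(\mu_t=\lambda)=1$. Then $(\P,\alpha)\in\Rc_{(t,\lambda)}$ if and only if $\mu$ is a.s.\ continuous on $[t,T]$ and, for every $\varphi\in C^2_b(\R^d)$, $N^\varphi$ is a square-integrable martingale with $[N^\varphi]=B^\varphi$. In that case,
\begin{equation}\label{E:mass}
m^*:=\sup_{s\in[t,T]}\langle1,\mu_s\rangle\in L^2(\P).
\end{equation}
\end{Lemma}

\paragraph{Existence result}
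A continuous map $\hat a:[0,T)\times\R^d\times\Mc\to A$ defines the feedback control
\begin{equation}\label{E:feedback}
\alpha^*_s(x)=\hat a(s,x,\mu_{s-}),
\end{equation}
where $\mu_{0-}=\mu_0$ and $\alpha^*_T$ is any fixed action. The left limit makes $\alpha^*$ predictable. On continuous paths, $\alpha^*_s(x)=\hat a(s,x,\mu_s)$.

\begin{Proposition}\label{P:existence}
For every continuous $\hat a$ and every $(t,\lambda)\in[0,T]\times\Mc$, there is a law $\P$ with $(\P,\alpha^*)\in\Rc_{(t,\lambda)}$.
\end{Proposition}

The lemma is proved in \ref{A:linear} and the proposition in \ref{A:existence}.

\begin{Remark}\label{R:wellposed}
\citet{Ocello} asserts that every $\alpha\in\Ac$ has exactly one law. \citet{Li} has already objected to the existence part, and in fact both parts can fail. Take $d=1$, $A=[-1,1]$, $b=a$, $\sigma=\gamma=0$ and $\lambda=\delta_0$, so that every $N^\varphi$ must vanish.

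Let $\alpha(x)=1$ for $x\le0$ and $\alpha(x)=-1$ for $x>0$. The test functions $1$ and $x^2/(1+x^2)$ force $\mu_s=\delta_0$, and then $\varphi=\sin$ gives $s-t=0$. So this control has no law when $t<T$. If instead $\alpha(x)=\min(\sqrt{|x|},1)$, each of the many solutions of $\dot x=\alpha(x)$, $x(t)=0$, gives a solution $\mu_s=\delta_{x(s)}$. We therefore state our results for all pairs in $\Rc_{(t,\lambda)}$.
\end{Remark}

\section{It\^o's formula}\label{S:ito}

\subsection{Differential calculus}

A bounded continuous $u:\Mc\to\R$ has \emph{linear derivative} $\delta_\lambda u:\Mc\times\R^d\to\R$ if this function is bounded and continuous and, for all $\rho,\rho'\in\Mc$,
\begin{equation}\label{E:derivative}
u(\rho')-u(\rho)=\int_0^1\big\langle\delta_\lambda u(\rho+h(\rho'-\rho),\cdot),\rho'-\rho\big\rangle\,dh.
\end{equation}
The linear derivative of $\rho\mapsto\delta_\lambda u(\rho,x)$ is written $\delta^2_\lambda u(\rho,x,x')$, and $D_\lambda u=\partial_x\delta_\lambda u$. Taking $\rho'=\rho+\eps\delta_x$ shows that $\delta_\lambda u$ is unique. The centring convention recalled in \citet{Ocello} belongs to probability measures, and we do not impose it.

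\begin{Definition}
Let $I$ be $[0,T)$ or $[0,T]$. A function $u$ belongs to $C_b^{1,(2,2)}(I\times\Mc)$ if
\[
u,\quad\partial_tu,\quad\delta_\lambda u,\quad D_\lambda u,\quad\partial_xD_\lambda u,\quad\delta^2_\lambda u
\]
exist, are bounded, and are jointly continuous in their arguments.
\end{Definition}

This is the calculus of \citet{Martini} that \citet{Ocello} adopts, except that we ask for no spatial derivative of $\delta^2_\lambda u$.

\subsection{Generalized It\^o's formula}

With $b$, $\sigma$ and $\gamma$ evaluated at $(x,\rho,a)$, define
\[
\Lb u(s,\rho,x,a)=b^\top D_\lambda u(s,\rho,x)+\tfrac12\Tr\big(\sigma\sigma^\top\partial_xD_\lambda u(s,\rho,x)\big)+\tfrac12\gamma\,\delta^2_\lambda u(s,\rho,x,x).
\]

\begin{Proposition}\label{P:ito}
Let $u\in C_b^{1,(2,2)}(I\times\Mc)$, $t\in I$ and $(\P,\alpha)\in\Rc_{(t,\lambda)}$. Then, for $s\in I\cap[t,T]$,
\[
M^u_s=u(s,\mu_s)-u(t,\lambda)-\int_t^s\Big(\partial_tu(r,\mu_r)+\int_{\R^d}\Lb u(r,\mu_r,x,\alpha_r(x))\,\mu_r(dx)\Big)dr
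\]
is a continuous square-integrable martingale, and
\begin{equation}\label{E:qv}
[M^u]_s=\int_t^s\big\langle\gamma_r\,|\delta_\lambda u(r,\mu_r,\cdot)|^2,\mu_r\big\rangle\,dr.
\end{equation}
\end{Proposition}

The proof is in \ref{A:ito}. For $I=[0,T]$ and $u=F(\langle\varphi,\cdot\rangle)$, the conclusion is Definition \ref{D:super}. It therefore characterizes $\Rc_{(t,\lambda)}$, which is the form in which \citet{Ocello} states the result.

\section{The control problem}\label{S:control}

The costs $\psi:\R^d\times\Mc\times A\to\R$ and $\Psi:\Mc\to\R$ are continuous and satisfy
\begin{equation}\label{E:growth}
|\psi(x,\lambda,a)|\le C(1+\langle1,\lambda\rangle),\qquad|\Psi(\lambda)|\le C(1+\langle1,\lambda\rangle^2).
\end{equation}
The growth conditions of \citet{Ocello} imply these, because the distance from $\lambda$ to the zero measure used there is at most $2\langle1,\lambda\rangle$. With $\psi_r(x)=\psi(x,\mu_r,\alpha_r(x))$, set
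\begin{align*}
J(t,\P,\alpha)&=\E^\P\Big[\int_t^T\langle\psi_r,\mu_r\rangle\,dr+\Psi(\mu_T)\Big],\\
v(t,\lambda)&=\inf\big\{J(t,\P,\alpha):(\P,\alpha)\in\Rc_{(t,\lambda)}\big\}.
\end{align*}
The cost $J$ is finite by \eqref{E:mass}. Whenever each control has exactly one law, $v$ is the value function of \citet{Ocello}.

\subsection{HJB equation}

The Hamiltonian, evaluated on the derivatives of a function $V$, is
\[
H^V(t,\lambda,x,a)=\Lb V(t,\lambda,x,a)+\psi(x,\lambda,a).
\]

\begin{Theorem}[Verification theorem]\label{T:main}
Let $V\in C_b^{1,(2,2)}([0,T)\times\Mc)\cap C^0([0,T]\times\Mc)$.
\begin{enumerate}[(i)]
\item Assume that, for all $t<T$ and $\lambda\in\Mc$,
\begin{equation}\label{E:hjb}
\begin{cases}
\displaystyle\partial_tV(t,\lambda)+\int_{\R^d}\inf_{a\in A}H^V(t,\lambda,x,a)\,\lambda(dx)\ge0,\\[2mm]
V(T,\lambda)\le\Psi(\lambda).
\end{cases}
\end{equation}
Then $V\le v$ on $[0,T]\times\Mc$.
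\item Assume that both relations in \eqref{E:hjb} are equalities, and that a continuous map $\hat a:[0,T)\times\R^d\times\Mc\to A$ satisfies
\[
\hat a(t,x,\lambda)\in\operatorname*{arg\,min}_{a\in A}H^V(t,\lambda,x,a).
\]
Then $V=v$, and the feedback $\alpha^*$ of \eqref{E:feedback} is optimal. More precisely, for each $(t,\lambda)$ there is a law $\P$ with $(\P,\alpha^*)\in\Rc_{(t,\lambda)}$, and every such law satisfies $J(t,\P,\alpha^*)=v(t,\lambda)$.
\end{enumerate}
\end{Theorem}

The proof is in \ref{A:main}.

\begin{Remark}
In \citet{Ocello}, the first inequality of \eqref{E:hjb} is printed as $\le0$. This sign has to be reversed. Indeed, for $\psi=-1$ and $\Psi=0$, the function $V=0$ meets the printed conditions, while $v(t,\lambda)=-(T-t)\langle1,\lambda\rangle$. We have also written $T$ for $t$ in the terminal condition and $V$ for $v$ in the minimization, as the proof given there intends.
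\end{Remark}

\section{Conclusion}

The verification theorem rests on three facts: the total mass is a square-integrable martingale, a continuous feedback admits a law, and It\^o's formula holds for smooth functions of the measure. The map $X_n$ reduces the third to the finite-dimensional formula. The Lipschitz assumption, the spatial regularity of $\delta^2_\lambda V$, and the hypothesis that the feedback is admissible can all be dropped. The dynamic programming principle and the exponential example of \citet{Ocello} play no part in the theorem, and we have not revisited them.

\appendix
\section{Proofs of main results}\label{S:proofs}

\subsection{Proof of Lemma \ref{L:linear}}\label{A:linear}

Let $(\P,\alpha)\in\Rc_{(t,\lambda)}$. A martingale with continuous quadratic variation has no jumps. Taking $F=\arctan$, and $\varphi$ in a countable family that separates measures, we see that $\mu$ is a.s.\ continuous on $[t,T]$.

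Next take $F(y)=y$ on $[-R,R]$ and stop when $|\langle\varphi,\mu_s\rangle|\ge R$. This shows that $N^\varphi$ is a continuous local martingale with $[N^\varphi]=B^\varphi$. In particular, $\langle1,\mu\rangle$ is a nonnegative local martingale, so $\E\langle1,\mu_r\rangle\le\langle1,\lambda\rangle$. Hence $\E B^\varphi_T<\infty$, and $N^\varphi$ is a square-integrable martingale. Doob's inequality for $N^1$ gives \eqref{E:mass}.

The converse is the one-dimensional It\^o formula for $F(\langle\varphi,\mu\rangle)$. \qed

\subsection{Proof of Proposition \ref{P:existence}}\label{A:existence}

A sequence of c\`adl\`ag processes is \emph{C-tight} if it is tight and its limit points have continuous paths. We use three general results. In (a) and (b), the $N^n$ are square-integrable martingales starting from $0$, with predictable brackets $B^n$ and with jumps bounded by constants $\eps_n\to0$.
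\begin{enumerate}[(a)]
\item If $(B^n)$ is C-tight, so is $(N^n)$ \citep[VI.4.13 and VI.3.26]{JS}.
\item $\E\sup_s|N^n_s|^4\le C(\E|B^n_T|^2+\eps_n^4)$. This is the predictable square function inequality of \citet{Burkholder}; see also \citet[Section II.4]{Perkins}.
\item A sequence $(\mu^n)$ of $\Mc$-valued processes is C-tight if $(\langle\varphi,\mu^n\rangle)$ is C-tight for each $\varphi\in C^2_b(\R^d)$ and, for each $\eps>0$,
\[
\lim_{R\to\infty}\sup_n\P\Big(\sup_s\mu^n_s(\{|x|>R\})>\eps\Big)=0
\]
\citep[Theorem II.4.1]{Perkins}.
\end{enumerate}

\noindent\textbf{\textit{Step 1. Particles.}}
By the law of large numbers, there are measures $\lambda_n\to\lambda$ made of finitely many particles of mass $1/n$. Let $\mu^n$ equal $\lambda_n$ up to time $t$ and then evolve by jumps, as follows. Evaluate the coefficients at $(x,\mu^n_{r-},\hat a(r,x,\mu^n_{r-}))$. At time $r$, a particle at $x$ dies at rate $n\gamma/2$, splits in two at rate $n\gamma/2$, and at rate $n$ moves by
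\[
\eta=b/n+\sigma\xi/\sqrt n,\qquad\xi\text{ uniform on }\{-1,1\}^{d'}.
\]
The number of particles is dominated by a Yule process, so there is no explosion and the mass has all moments. For $\varphi\in C^2_b(\R^d)$, compensating the jumps shows that
\[
N^{n,\varphi}_s=\langle\varphi,\mu^n_s\rangle-\langle\varphi,\lambda_n\rangle-\int_t^s\langle L^n_r\varphi,\mu^n_r\rangle\,dr,
\quad L^n_r\varphi(x)=n\,\E_\xi[\varphi(x+\eta)-\varphi(x)],
\]
is a martingale. Its jumps are at most $2\|\varphi\|_\infty/n$, and its predictable bracket is
\[
B^{n,\varphi}_s=\int_t^s\big\langle\gamma\varphi^2+\E_\xi|\varphi(\cdot+\eta)-\varphi|^2,\mu^n_r\big\rangle\,dr .
\]
The second summand in the integrand is $O(1/n)$. By Taylor's formula, $|L^n_r\varphi|\le C(\|D\varphi\|_\infty+\|D^2\varphi\|_\infty)$. For $\varphi=1$ we see that the mass is a martingale, and Doob's inequality shows that $m_n^*=\sup_s\langle1,\mu^n_s\rangle$ is bounded in $L^2$.

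\medskip
\noindent\textbf{\textit{Step 2. Tightness.}}
The drift of $\langle\varphi,\mu^n\rangle$ and the bracket $B^{n,\varphi}$ are Lipschitz in time, with constant $C_\varphi m^*_n$. Hence they are C-tight, and by (a) so is $\langle\varphi,\mu^n\rangle$.

For $R\ge1$, the function $\varphi_R(x)=|x|^2/(R^2+|x|^2)$ satisfies $|L^n_r\varphi_R|\le C/R$. Thus $\langle\varphi_R+C(T-s)/R,\mu^n_s\rangle$ is a nonnegative supermartingale, and
\[
\P\Big(\sup_s\mu^n_s(\{|x|>R\})>\eps\Big)\le\frac2\eps\,\big\langle\varphi_R+CT/R,\lambda_n\big\rangle.
\]
Since $(\lambda_n)$ converges, the right side tends to $0$ as $R\to\infty$, uniformly in $n$. By (c), $(\mu^n)$ is C-tight.

\medskip
\noindent\textbf{\textit{Step 3. The limit.}}
By Skorokhod's representation along a subsequence, we may assume that $\mu^n$ converges a.s., uniformly in time, to a continuous process $\mu$. Define $L_r$ and $\gamma_r$ from $\mu$ and $\alpha^*$. For $r<T$, Taylor's formula and the continuity of $b$, $\sigma$ and $\hat a$ give $L^n_r\varphi\to L_r\varphi$, boundedly and locally uniformly in $x$. Therefore $\langle L^n_r\varphi,\mu^n_r\rangle\to\langle L_r\varphi,\mu_r\rangle$. The integrand of the bracket converges in the same way. So $N^{n,\varphi}_s\to N^\varphi_s$ and $B^{n,\varphi}_s\to B^\varphi_s$ a.s.

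By (b), the martingales $N^{n,\varphi}$ and $(N^{n,\varphi})^2-B^{n,\varphi}$ are bounded in $L^2$, uniformly in $n$. Multiply their increments by bounded continuous functions of finitely many earlier values of $\mu^n$, take expectations, and let $n\to\infty$. We find that $N^\varphi$ and $(N^\varphi)^2-B^\varphi$ are martingales for the filtration of $\mu$. By Lemma \ref{L:linear}, the law of $\mu$ has the required property. \qed

\subsection{Proof of Proposition \ref{P:ito}}\label{A:ito}

\noindent\textbf{\textit{Step 1. The approximation.}}
Let $K_n$ be a nonnegative trigonometric polynomial with integral $1$ over $Q=[-\pi,\pi]^d$ and with mass at least $1-1/n$ on $\{|\theta|\le n^{-2}\}$. A product of Fej\'er kernels of high degree will do. On an auxiliary space, with expectation $\Eb$, take independent $Q$-valued variables $\Theta_n$ and $\Theta_n'$ with density $K_n$. Set
\[
X_n(x)=n\sin(x/n+\Theta_n),\qquad X'_n(x)=n\sin(x/n+\Theta'_n),
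\]
where the sine acts on each coordinate. Since $|X_n(x)-n\sin(x/n)|\le n|\Theta_n|$, we have $X_n(x)\to x$ in probability, and likewise $X_n'(x)\to x$.

The addition formulas give a finite expansion
\[
K_n(\theta-x/n)=\sum_{i=1}^p\varphi_i(x)\,e_i(\theta),
\]
with $\varphi_i\in C^2_b(\R^d)$ and $e_i$ real and continuous; we omit their dependence on $n$. Let $\nu_0$ be the image of the measure $n^{-1}d\theta$ on $Q$ under $\theta\mapsto n\sin\theta$. For $i\ge1$, let $\nu_i$ be the image of the signed measure $e_i(\theta)d\theta$ under the same map. By periodicity,
\begin{equation}\label{E:rank}
\Law(X_n(x))=\sum_{i=1}^p\varphi_i(x)\,\nu_i.
\end{equation}
For $\rho\in\Mc$, put
\[
\Pi_n\rho=\nu_0+\int_{\R^d}\Law(X_n(x))\,\rho(dx)=\nu_0+\sum_{i=1}^p\langle\varphi_i,\rho\rangle\,\nu_i.
\]
The measure $\nu_0$ has mass $(2\pi)^d/n$, so $\Pi_n\rho\to\rho$ by dominated convergence.

\medskip
\noindent\textbf{\textit{Step 2. The finite-dimensional formula.}}
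The set
\[
U=\Big\{y\in\R^p:\ \tfrac1n+\textstyle\sum_iy_ie_i>0\text{ on }Q\Big\}
\]
is open. Because $K_n\ge0$, it contains $y(\rho)=(\langle\varphi_i,\rho\rangle)_{i\le p}$ for every $\rho\in\Mc$, including $\rho=0$. For $y\in U$, the measure $\nu(y)=\nu_0+\sum_iy_i\nu_i$ is positive, so we may define $G(s,y)=u(s,\nu(y))$. Applying \eqref{E:derivative} to $\nu(y)$ and $\nu(y)+\eps\nu_i$, first for $u$ and then for $\delta_\lambda u$, gives
\[
\partial_iG=\big\langle\delta_\lambda u(s,\nu(y),\cdot),\nu_i\big\rangle,\qquad
\partial_j\partial_iG=\big\langle\delta^2_\lambda u(s,\nu(y),\cdot,\cdot),\nu_i\otimes\nu_j\big\rangle.
\]
These functions and $\partial_tG$ are continuous, so $G\in C^{1,2}(I\times U)$. By \eqref{E:rank},
\begin{align*}
f_n(s,\rho,x)&:=\sum_i\partial_iG(s,y(\rho))\,\varphi_i(x)
=\Eb\big[\delta_\lambda u(s,\Pi_n\rho,X_n(x))\big],\\
g_n(s,\rho,x)&:=\sum_{i,j}\partial_j\partial_iG(s,y(\rho))\,\varphi_i(x)\varphi_j(x)
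=\Eb\big[\delta^2_\lambda u(s,\Pi_n\rho,X_n(x),X_n'(x))\big].
\end{align*}

By Lemma \ref{L:linear} and polarization, $y(\mu_s)$ is a continuous semimartingale in $U$, with drifts $\langle L_r\varphi_i,\mu_r\rangle\,dr$ and covariations $\langle\gamma_r\varphi_i\varphi_j,\mu_r\rangle\,dr$. Apply the classical It\^o formula \citep[Section IV.3]{RY} to $G(s,y(\mu_s))=u(s,\Pi_n\mu_s)$. With $f_n$ and $g_n$ evaluated at $(r,\mu_r,\cdot)$, it says that
\[
M^n_s=u(s,\Pi_n\mu_s)-u(t,\Pi_n\lambda)-\int_t^s\Big(\partial_tu(r,\Pi_n\mu_r)+\big\langle L_rf_n+\tfrac12\gamma_rg_n,\mu_r\big\rangle\Big)dr
\]
is a continuous local martingale, with $[M^n]_s=\int_t^s\langle\gamma_rf_n^2,\mu_r\rangle\,dr$.

\medskip
\noindent\textbf{\textit{Step 3. The limit.}}
Fix $(s,\rho,x)$. Write $w=\delta_\lambda u(s,\Pi_n\rho,\cdot)$ and $Z=x/n+\Theta_n$. By the chain rule,
\begin{align*}
\partial_{x_k}f_n&=\Eb\big[\partial_kw(X_n(x))\cos Z_k\big],\\
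\partial_{x_l}\partial_{x_k}f_n&=\Eb\big[\partial_l\partial_kw(X_n(x))\cos Z_k\cos Z_l\big]-\frac{\mathbf 1_{k=l}}n\,\Eb\big[\partial_kw(X_n(x))\sin Z_k\big].
\end{align*}
Now $(\Pi_n\rho,X_n(x),X'_n(x),Z)\to(\rho,x,x,0)$ in probability, and the derivatives of $u$ are bounded and jointly continuous. Hence $f_n$, $\partial_xf_n$, $\partial_x^2f_n$ and $g_n$ are bounded uniformly in $(n,s,\rho,x)$, and they converge pointwise to
\[
\delta_\lambda u(s,\rho,x),\quad D_\lambda u(s,\rho,x),\quad\partial_xD_\lambda u(s,\rho,x),\quad\delta^2_\lambda u(s,\rho,x,x).
\]
Let $B^u_s$ be the right side of \eqref{E:qv}. By dominated convergence for the measure $\mu_r(dx)dr$, we have $M^n_s\to M^u_s$ and $[M^n]_s\to B^u_s$ a.s. Moreover,
\[
|M^n_s|+[M^n]_s\le C(1+m^*)
\]
for all $n$ and $s$, and $m^*\in L^2$ by \eqref{E:mass}. So $M^n$ and $(M^n)^2-[M^n]$ are true martingales, and they converge in $L^1$ at each time. Their limits $M^u$ and $(M^u)^2-B^u$ are therefore martingales. Since $\mu$ is continuous, so is $M^u$, and it follows that $[M^u]=B^u$. \qed

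\subsection{Proof of Theorem \ref{T:main}}\label{A:main}

The case $t=T$ is immediate, since $v(T,\cdot)=\Psi$. Let $t\le s<T$ and $(\P,\alpha)\in\Rc_{(t,\lambda)}$. By Proposition \ref{P:ito},
\begin{multline}\label{E:dynkin}
\E^\P\Big[V(s,\mu_s)+\int_t^s\langle\psi_r,\mu_r\rangle\,dr\Big]-V(t,\lambda)\\
=\E^\P\int_t^s\Big(\partial_tV(r,\mu_r)+\int_{\R^d}H^V(r,\mu_r,x,\alpha_r(x))\,\mu_r(dx)\Big)dr.
\end{multline}
The function $V$ is bounded, and both $V$ and $\mu$ are continuous up to time $T$. By \eqref{E:mass}, \eqref{E:growth} and dominated convergence, as $s\uparrow T$ the left side tends to
\[
J(t,\P,\alpha)-V(t,\lambda)-\E^\P\big[\Psi(\mu_T)-V(T,\mu_T)\big].
\]

\textit{(i)} By \eqref{E:hjb}, the right side of \eqref{E:dynkin} and the last expectation are nonnegative. Hence $J(t,\P,\alpha)\ge V(t,\lambda)$ for every pair, that is, $v\ge V$.

\textit{(ii)} By Proposition \ref{P:existence}, there is a law $\P$ with $(\P,\alpha^*)\in\Rc_{(t,\lambda)}$. For any such law, the right side of \eqref{E:dynkin} and the last expectation vanish. Hence $V(t,\lambda)=J(t,\P,\alpha^*)\ge v(t,\lambda)$, and \textit{(i)} gives equality. \qed

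\begin{thebibliography}{99}

\bibitem[Burkholder(1973)]{Burkholder}
D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem[Cecchin and Delarue(2022)]{CD}
A.~Cecchin and F.~Delarue. Weak solutions to the master equation of potential mean field games. arXiv:2204.04315, 2022.

\bibitem[Cox et~al.(2024)]{Cox}
A.~M.~G. Cox, S.~K\"allblad, M.~Larsson, and S.~Svaluto-Ferro. Controlled measure-valued martingales: a viscosity solution approach. \emph{Ann. Appl. Probab.}, 34, 2024. arXiv:2109.00064.

\bibitem[Djurdjevac et~al.(2025)]{DJP}
A.~Djurdjevac, X.~Ji, and N.~Perkowski. Weak error of Dean--Kawasaki equation with smooth mean-field interactions. arXiv:2502.20929, 2025.

\bibitem[Guo and Zhang(2024)]{GZ}
X.~Guo and J.~Zhang. It\^o's formula for flows of conditional measures on semimartingales. arXiv:2404.11167, 2024.

\bibitem[Jacka and Tribe(2003)]{JT}
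S.~Jacka and R.~Tribe. Comparisons for measure valued processes with interactions. \emph{Ann. Probab.}, 31(3):1679--1712, 2003.

\bibitem[Jacod and Shiryaev(2003)]{JS}
J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Springer, second edition, 2003.

\bibitem[Li(2024)]{Li}
S.~Li. An It\^o-type formula for some measure-valued processes and its application on controlled superprocesses. arXiv:2410.13450, 2024.

\bibitem[Mandler and Overbeck(2020)]{MO}
C.~Mandler and L.~Overbeck. A functional It\^o-formula for Dawson--Watanabe superprocesses. arXiv:2010.02274, 2020.

\bibitem[Martini(2023)]{Martini}
M.~Martini. Kolmogorov equations on spaces of measures associated to nonlinear filtering processes. \emph{Stochastic Process. Appl.}, 161, 2023. arXiv:2107.11865.

\bibitem[Ocello(2023)]{Ocello}
A.~Ocello. Controlled superprocesses and HJB equation in the space of finite measures. arXiv:2306.15962, 2023.

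\bibitem[Perkins(2002)]{Perkins}
E.~Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer, 2002.

\bibitem[Revuz and Yor(1999)]{RY}
D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[Roelly-Coppoletta(1986)]{Roelly}
S.~Roelly-Coppoletta. A criterion of convergence of measure-valued processes: application to measure branching processes. \emph{Stochastics}, 17:43--65, 1986.

\bibitem[Yong and Zhou(1999)]{YZ}
J.~Yong and X.~Y. Zhou. \emph{Stochastic Controls: Hamiltonian Systems and HJB Equations}. Springer, 1999.

\end{thebibliography}

\end{document}
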